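# The golden rule of bubble dynamics at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The skew deflection of a magnetic bubble in a field gradient is usually described by the semi-empirical golden rule. For a film of finite thickness with its full magnetostatic field, Komineas and Papanicolaou derived a version of this rule for the instant at which the gradient is switched on. Here we treat all later times. We prove that a linearly stable bubble with nonzero winding number and at least threefold symmetry persists forever in a slowly varying field. After an exponentially decaying transient, its guiding center obeys the golden rule with an error of the order of the gradient, uniformly in time. No steady state is assumed, and the radius may change by a finite amount. We also construct a family of fundamental bubbles in the three-dimensional model for which all the hypotheses are verified.

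## I. Introduction

A magnetic bubble does not follow an applied field gradient but moves at an angle $\delta$ to it. The angle is related to the winding number $Q$ by the golden rule [1, 2]

$$\frac{g r^2}{2V}\sin\delta=Q, \tag{1.1}$$

where $g$ is the gradient, $r$ the bubble radius and $V$ the speed. Thiele's derivation [1] supposes that the bubble translates rigidly. This cannot be literally true, because a drifting bubble sees a changing bias field and adjusts its radius.

Komineas and Papanicolaou [3] examined the rule without that supposition, using the guiding center of Ref. [4]. Their model is a film of finite thickness with the exact magnetostatic field. For the fundamental ($Q=1$) bubble they found that, at the initial instant,

$$\frac{g r^2}{2V}\sin\delta=\frac{1+\lambda^2}{1+\beta^2\lambda^2},\qquad \cot\delta=\beta\lambda . \tag{1.2}$$

Here $\lambda$ is the dissipation constant and $\beta<1$ depends on the static profile. The subsequent motion was left open. Simulations of a planar model [5] indicated a sharp transient, followed by rough agreement with (1.1) and no steady state.

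Gradient-driven motion has since been studied by simulation and linear response theory [6, 7], by collective coordinates that include the radius [8], and by formal projection methods [9]. The closest rigorous results known to us are two-dimensional and omit the long-range field. They concern easy-plane vortices with vanishing core size [10] and chiral skyrmions driven by a uniform current [11, 12]. In the latter problem translation invariance survives and traveling waves exist.

The present paper settles the weak-gradient problem in the model of Ref. [3]. If the gradient is of order $\varepsilon$ and the bubble starts from rest, we prove that

$$\frac{g r^2}{2V}\sin\delta=Q+O(\varepsilon+e^{-ct}) \tag{1.3}$$

with no upper limit on $t$. The estimate thus covers times of order $\varepsilon^{-2}$, over which the radius changes by a finite amount, and all longer times. It requires a linearly stable static bubble. To show that this requirement can be met, we construct such bubbles for every quality factor, in sufficiently thin films and an explicit window of bias fields. The construction builds on variational calculations [13] and on the analysis of the reduced two-dimensional energy by Bernand-Mantel, Muratov, Simon and coworkers [14, 15]. The dynamical argument uses the classical idea of freezing the coefficients of a slowly varying parabolic equation [16].

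Section II fixes the model, and Section III describes stable bubbles and their guiding center. The fundamental bubble is constructed in Section IV. Section V contains the linear estimates, and the main result is stated and proved in Section VI. Section VII lists what remains open.

## II. The Landau-Lifshitz equation

We use the rationalized units of Ref. [3]. The film is $\Omega=\mathbb R^2\times(-d/2,d/2)$, with points $(y,x_3)$ and polar coordinates $(\rho,\phi)$ for $y$. Greek indices take the values 1, 2, and $\perp$ denotes in-plane components. The product and norm of $L^2(\Omega)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We write $e=(0,0,1)$ and $m=e+v$, with $|m|=1$, so that $1-m_3=|v|^2/2$.

The equation of motion is

$$\dot m+m\times f=\lambda\, m\times\dot m,\qquad f=\Delta m-\kappa m_\perp+(h-1)e-Nv, \tag{2.1}$$

where $\lambda>0$, $\kappa>0$ is the quality factor, and $h(y,t)\,e$ is the total applied field, including the bias. The condition $\partial_3m=0$ holds on both faces. It is understood whenever the magnetization or its variation is said to lie in $H^2$ or $H^3$.

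The magnetostatic field is $-e-Nv$. Here $Nv=\nabla\varphi|_\Omega$, where $\Delta\varphi=\nabla\cdot(v1_\Omega)$ in $\mathbb R^3$. The operator $N$ is symmetric, with $0\le N\le1$. It is bounded on every $H^k(\Omega)$, because it commutes with $\partial_\mu$, and the relations $\nabla\times Nv=0$ and $\nabla\cdot Nv=\nabla\cdot v$ determine the normal derivatives. After a Fourier transformation in $y$ its kernel is

$$N_{\mu\nu}=\frac{k_\mu k_\nu}{2|k|}\Gamma,\qquad N_{\mu3}=N_{3\mu}=\frac i2k_\mu\,\mathrm{sgn}(x_3-x_3')\,\Gamma,\qquad N_{33}=\delta(x_3-x_3')-\frac{|k|}2\Gamma, \tag{2.2}$$

with $\Gamma=e^{-|k||x_3-x_3'|}$. These expressions have uniformly bounded $k$-derivatives. Hence

$$\|[N,e^{ip\cdot y}]\|\le C|p| . \tag{2.3}$$

Let $P_m$ be the pointwise projection perpendicular to $m$, and set

$$A_hv=-\Delta v+\kappa v_\perp+Nv+(h-1)v .$$

The energy relative to the uniform state is $\frac12\langle v,A_hv\rangle$. Since $f=-A_hv+(h-1)m$, Eq. (2.1) is equivalent to

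$$\lambda\dot m+m\times\dot m=T,\qquad T=-P_mA_hv . \tag{2.4}$$

## III. Stable bubbles and the guiding center

A static solution $m_s=e+v_s$ in a constant bias $h=s$ satisfies

$$A_sv_s=\Lambda m_s,\qquad \Lambda=|\nabla v_s|^2+m_s\cdot\big(\kappa v_{s\perp}+Nv_s+(s-1)v_s\big). \tag{3.1}$$

If $v_s\in H^2$, elliptic regularity puts $v_s$ and $\Lambda$ in every $H^k$, so both vanish at infinity. Fields $\xi$ with $\xi\cdot m_s=0$ will be called tangent. The second variation of the energy acts on them as

$$\mathcal L_s=P(A_s-\Lambda)P,\qquad P=P_{m_s}.$$

Translations and rotations give the zero modes $\psi_\mu=\partial_\mu m_s$ and $\psi_0=e\times m_s-\partial_\phi m_s$. We denote them collectively by $\psi_a$.

Let $I$ be a compact interval on which $\kappa+s-1>0$. By a *stable branch* we mean a $C^1$ curve $I\ni s\mapsto v_s\in H^2$ of static solutions with winding number $Q\ne0$ and the following properties, with constants independent of $s$.

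**(A)** For some $n\ge3$, $m_s$ is invariant under the joint rotation of space and magnetization by $2\pi/n$ about the third axis.

**(B)** The $\psi_a$ span the kernel of $\mathcal L_s$, and $\langle\mathcal L_s\xi,\xi\rangle\ge c\|\xi\|_{H^1}^2$ for tangent $\xi$ orthogonal to them.

**(C)** Either $\psi_0\equiv0$ for all $s$, in which case the bubble is strictly axially symmetric and $\psi_0$ is discarded, or else $\|\psi_0\|\ge c$ and $\|\rho\psi_0\|\le C$.

Despite the long-range field, such bubbles are localized:

$$\|y_\mu v_s\|_{H^1}\le C. \tag{3.2}$$

To see this, drop the index $s$ and put $w=(e^{ip\cdot y}-1)/|p|$. This weight is bounded, with $|w|\le\rho$ and $|\nabla w|=1$. Multiply the in-plane part of (3.1) by $|w|^2v_\perp$, and use (2.3) and $0\le N\le1$. The result is

$$\|\nabla(wv_\perp)\|^2+(\kappa+s-1)\|wv_\perp\|^2\le\|v\|^2+\int\Lambda|wv_\perp|^2+\big(\|wv_3\|+C\|v\|\big)\|wv_\perp\| .$$

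Outside a large fixed disc, $|\Lambda|$ and $|v_3|/|v_\perp|$ are as small as we wish, and inside it $|w|\le C$. Thus $\|wv_\perp\|_{H^1}\le C$ uniformly in $p$. The same bound follows for $v_3=\sqrt{1-|v_\perp|^2}-1$ outside the disc. Letting $p\to0$ along the coordinate axes gives (3.2).

Define

$$G=4\pi dQ,\qquad M_s=\int(1-m_{s,3}),\qquad D_s=\|\psi_1\|^2 .$$

By (A), every in-plane vector built from $m_s$ vanishes and every symmetric in-plane tensor is isotropic. Therefore

$$\begin{aligned}&\langle\psi_\mu,\psi_\nu\rangle=D_s\delta_{\mu\nu},\qquad \langle m_s\times\psi_\mu,\psi_\nu\rangle=-G\epsilon_{\mu\nu},\\ &\langle\psi_0,\psi_\mu\rangle=\langle m_s\times\psi_0,\psi_\mu\rangle=\int y_\mu(1-m_{s,3})=0 .\end{aligned}\tag{3.3}$$

Differentiating (3.1) gives $\mathcal L_s\partial_sm_s=Pe\neq0$. Hence

$$\frac{dM_s}{ds}=-\langle\mathcal L_s\partial_sm_s,\partial_sm_s\rangle<0. \tag{3.4}$$

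The guiding center [3, 4] is

$$R_\mu=G^{-1}\int y_\mu\gamma,\qquad \gamma=-m\cdot(\partial_1m\times\partial_2m).$$

We interpret the integral as the limit with a smooth cutoff $\chi(y/\varrho)$, $\varrho\to\infty$. Under a variation of $m$,

$$\delta\gamma=-\epsilon_{\mu\nu}\partial_\mu[(m\times\delta m)\cdot\partial_\nu m],$$

and the bracket is integrable. Removing the cutoff therefore shows that $\int\gamma$ is unchanged and that

$$G\,\delta R_\mu=\epsilon_{\mu\nu}\langle m\times\delta m,\partial_\nu m\rangle . \tag{3.5}$$

Let $\bar m$ be $m_s$ rotated and then translated to the point $X$. By (3.2) and (A), its guiding center exists and equals $X$. For $m$ close to $\bar m$ in $H^2$, integrate (3.5) along the normalized straight line from $\bar m$ to $m$. This shows that $R(m)$ exists and that

$$\begin{aligned}|R(m)-X|&\le C\|m-\bar m\|,\\ G(R(m)-X)_\mu&=\epsilon_{\mu\nu}\langle\bar m\times(m-\bar m),\partial_\nu\bar m\rangle+O(\|m-\bar m\|_{H^2}^2).\end{aligned}\tag{3.6}$$

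Finally, the variation $\delta m=-V\cdot\nabla m$ with a constant in-plane vector $V$ gives $\delta R=V$ in (3.5). Along a solution close to a bubble we therefore have

$$|\dot R-V|\le C\|\dot m+V\cdot\nabla m\| . \tag{3.7}$$

## IV. The fundamental bubble

We now show that stable branches exist. Put $L=|\ln d|$ and

$$S(\ell)=\int_0^\infty\!\!\int_0^1\Big(1+\frac{t\tau}{2\ell}\Big)e^{-t\tau/\ell}K_0(t)^2\,t\,d\tau\,dt ,$$

where $K_0$ and $K_1$ denote modified Bessel functions. The function $(1+x/2)e^{-x}$ decreases strictly from 1 to 0, and $\int_0^\infty K_0^2\,t\,dt=\frac12$. Thus $S'>0$, and $S$ increases from 0 to $\frac12$.

**Theorem 1.** *Fix $\kappa>0$ and let $a$ range over a compact interval with $\max\{0,(\kappa-1)/2\}<a<\kappa/2$. For all sufficiently small $d$ there is a stable branch of strictly axially symmetric bubbles with $Q=1$ and bias*

$$s=1-\kappa+a/L .$$

*Let $\ell$ be the root of $S(\ell)=\kappa/2-a$. As $d\to0$, the bubble approaches uniformly a Bloch-type Belavin-Polyakov profile [17] of radius $\ell d$, and*

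$$D_s=4\pi d\,(1+o(1)),\qquad M_s=4\pi\ell^2d^3L\,(1+o(1)). \tag{4.1}$$

For the proof we measure lengths in units of $d$, so that the film has unit thickness. The energy divided by $d$ becomes

$$E=\tfrac12\langle v,\tilde Av\rangle,\qquad \tilde A=-\Delta+\sigma^2+d^2\mathcal K,\qquad \mathcal K=N-\kappa\, e\otimes e,\qquad \sigma^2=d^2a/L .$$

In this section $X\lesssim Y$ means $X\le CL^CY$, uniformly in $a$. Such logarithmic losses will be absorbed by positive powers of $d$.

**Norms.** We use

$$\|u\|_1^2=\|\nabla u\|^2+\sigma^2\|u\|^2,\qquad \|u\|_2^2=\|u\|_1^2+\|\nabla^2u\|^2,\qquad \|g\|_0=\|g\|+\|g\|_{-1},$$

where $\|\cdot\|_{-1}$ is dual to $\|\cdot\|_1$. Split $u$ at $|k|=1$ and note that $\int_{|k|<1}(k^2+\sigma^2)^{-1}d^2k\le CL$. It follows that the $H^1$ norm of $u$ on any unit cube is $\lesssim\|u\|_1$. Summing over the cubes with $\rho<1/\sigma$, using $\sigma\|u\|$ beyond them, and applying Sobolev's inequality, we obtain

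$$\|u/(1+\rho)\|\lesssim\|u\|_1,\qquad \|u\|_\infty\lesssim\|u\|_2,\qquad \|u\nabla\varphi\|\lesssim\|\varphi\|_2\|u\|_1 . \tag{4.2}$$

Consequently

$$\begin{aligned}&\|\varphi u\|_j\lesssim\|\varphi\|_2\|u\|_j\quad(j=0,1,2),\qquad \|\tilde Au\|_0\lesssim\|u\|_2,\\ &|\langle\tilde Au,u'\rangle|\lesssim\|u\|_1\|u'\|_1,\qquad |\langle g,uu'\rangle|\lesssim\|g\|_0\|u\|_1\|u'\|_1 .\end{aligned}\tag{4.3}$$

The case $j=0$ follows by duality, and the bounds on $\tilde A$ use $d^2\lesssim\sigma^2$. For the last inequality, write $g=(\sigma^2-\Delta)\varphi$ with $\|\varphi\|_2\lesssim\|g\|_0$ and integrate by parts.

**Trial profiles.** For $p=(\ell,\chi)$, with $\ell$ in a compact subset of $(0,\infty)$, let

$$m_p=e+v_p=(\sin\Theta\cos(\phi+\chi),\ \sin\Theta\sin(\phi+\chi),\ \cos\Theta),\qquad \tan\frac\Theta2=w=\ell\sigma K_1(\sigma\rho).$$

This field has $Q=1$. A Bessel tail is also used in Refs. [14, 15]. Let $b_p$ be the Belavin-Polyakov profile obtained by taking $w=\ell/\rho$ instead. The standard bounds on $K_1$ give

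$$\begin{aligned}&|v_p|\le \frac{Ce^{-\sigma\rho/2}}{1+\rho},\qquad |v_{p,3}|+|\nabla v_p|+|\nabla^2v_p|\le \frac{Ce^{-\sigma\rho/2}}{(1+\rho)^{2}},\\ &|m_p-b_p|+(1+\rho)|\nabla(m_p-b_p)|\le C\sigma .\end{aligned}\tag{4.4}$$

These bounds, and the estimates (4.5) and (4.6) below, hold also after any fixed number of $p$-derivatives.

Bessel's equation and the identity $w'+w/\rho=-\ell\sigma^2K_0(\sigma\rho)$ yield

$$\Theta''+\frac{\Theta'}\rho-\frac{\sin\Theta\cos\Theta}{\rho^2}-\sigma^2\sin\Theta=\frac{4\ell\sigma^2K_0(\sigma\rho)\,w\,(w'-w/\rho)}{(1+w^2)^2}.$$

Up to sign, this is the only component of $P_{m_p}(\sigma^2-\Delta)v_p$. It is bounded by $C\sigma^2K_0(\sigma\rho)\rho(1+\rho)^{-4}$, so by (4.2) its $\|\cdot\|_0$ norm is $\lesssim d^2$.

By (2.2), $\mathcal K$ acts on $v_{p\perp}$ only through its divergence, with a bounded kernel. The $L^1$ norms of $v_{p,3}$ and $\nabla v_p$ are $\lesssim1$. Hence the Fourier transform of $\mathcal Kv_p$ is $\lesssim1$ for $|k|\le1$. Since also $\|v_p\|_{H^2}\lesssim1$, we find

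$$\|\mathcal Kv_p\|_0+\|\mathcal Kv_p\|_\infty\lesssim1,\qquad \|P_{m_p}\tilde Av_p\|_0\lesssim d^2 . \tag{4.5}$$

**Their energy.** The exchange energy is

$$4\pi+\frac12\int\Big(\Theta'+\frac{\sin\Theta}\rho\Big)^2=4\pi+O(\sigma^2).$$

The term containing $\sigma^2$ is

$$\sigma^2\int\frac{2w^2}{1+w^2}=d^2\big(4\pi a\ell^2+o(1)\big).$$

For fields independent of $x_3$, Eq. (2.2) gives

$$\langle v,Nv\rangle=\int\Big[\omega\,|\hat v_3|^2+(1-\omega)\frac{|k\cdot\hat v_\perp|^2}{k^2}\Big]\frac{d^2k}{4\pi^2},\qquad \omega(|k|)=\int_0^1e^{-\tau|k|}d\tau .$$

Since $1-\omega\le|k|/2$, this form is continuous with respect to $\|v_3\|$ and $\|\nabla v_\perp\|_{L^{4/3}}$. By (4.4) and dominated convergence, $v_p$ may be replaced by $b_p-e$ in $\langle v,\mathcal Kv\rangle$, with an error $o(1)$. For that field $\|v_3\|^2=4\pi\ell^2$ and

$$|\hat v_3|=4\pi\ell^2K_0(\ell|k|),\qquad |k\cdot\hat v_\perp|/|k|=4\pi\ell^2K_1(\ell|k|)\,|\cos\chi| .$$

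Collecting terms,

$$E(m_p)=4\pi+d^2\big(\mathcal P(p)+o(1)\big), \tag{4.6}$$

$$\mathcal P=4\pi\ell^2\Big[a-\frac\kappa2+\int_0^\infty\!\omega(t/\ell)K_0^2\,t\,dt+\cos^2\chi\int_0^\infty\!(1-\omega(t/\ell))K_1^2\,t\,dt\Big].$$

At $\chi=\pi/2$ one has $\partial\mathcal P/\partial(\ell^2)=4\pi(a-\kappa/2+S(\ell))$. Thus $\mathcal P$ has a nondegenerate minimum $p_*$, with $\chi=\pi/2$ and $\ell$ as in the theorem. By (4.6), $E(m_p)$ has a critical point $p_0=p_*+o(1)$. We abbreviate $m_0=m_{p_0}$, $v_0=v_{p_0}$ and $b=b_{p_0}$.

**Coercivity.** Let $Z_1,\dots,Z_4$ be $\partial_1b,\partial_2b,\partial_\ell b,\partial_\chi b$. Let $\Xi$ be the space of fields tangent to $m_0$ with $\langle\xi,|\nabla b|^2Z_j\rangle=0$ for $j\le4$. With $\Lambda_0=m_0\cdot\tilde Av_0$, we claim that

$$\|\xi\|_1^2\lesssim\mathcal H(\xi):=\langle(\tilde A-\Lambda_0)\xi,\xi\rangle,\qquad \xi\in\Xi . \tag{4.7}$$

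We have $\Lambda_0=|\nabla m_0|^2+\sigma^2(1-m_{0,3})+d^2m_0\cdot\mathcal Kv_0$. Moreover $N\ge0$ and $|\xi_3|\le|v_0||\xi|$. Equations (4.2)–(4.5) then give

$$\mathcal H(\xi)\ge\|\xi\|_1^2-\int|\nabla m_0|^2|\xi|^2-CL^Cd^2\|\xi\|_1^2 .$$

By (4.4), replacing $m_0$ by $b$ and $\xi$ by $u=P_b\xi$ costs $\lesssim d\|\xi\|_1^2$ and preserves the four constraints. It remains to prove

$$\int|\nabla b|^2|u|^2\lesssim\int q(u)\,dx_3+\|\partial_3u\|^2+\sigma^2\|u\|^2, \tag{4.8}$$

where $q(u)=\int(|\nabla_yu|^2-|\nabla b|^2|u|^2)\,d^2y$.

By conformal invariance, $q$ is the second variation of the identity map of the sphere. This form is nonnegative and has discrete spectrum, and its kernel consists of the six Möbius vector fields [18, 14]. Complete $Z_1,\dots,Z_4$ to a basis of the kernel by fields $Z_5,Z_6$ orthogonal to them with weight $|\nabla b|^2$. The first four fields vanish at infinity, while the last two have linearly independent limits there. On each plane write $u=u'+\sum c_j(x_3)Z_j$, with $u'$ orthogonal to the kernel. Then

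$$q(u)\ge c\int(|\nabla_yu'|^2+|\nabla b|^2|u'|^2)\,d^2y .$$

For $j\le4$ the constraints say that $c_j$ has zero mean. Poincaré's inequality therefore gives $\int c_j^2\,dx_3\le C\|\partial_3u\|^2$.

The other two coefficients are controlled by the cost of a wrong value at infinity, an idea taken from Ref. [14]. Average the decomposition over $1/\sigma<\rho<2/\sigma$. The average of $u$ is at most $C\sigma\|u\|_{L^2(\mathbb R^2)}$, and that of $u'$ is at most $C\sqrt{Lq(u)}$. Hence

$$|c_5|+|c_6|\le C\Big(\sigma\|u\|_{L^2(\mathbb R^2)}+\sqrt{Lq(u)}+\sum_{j\le4}|c_j|\Big).$$

This proves (4.8), and with it (4.7).

It follows that the problem $\mathcal H(\xi,\cdot)=\langle g,\cdot\rangle$ on $\Xi$ has a unique solution, with $\|\xi\|_1\lesssim\|g\|_0$. Testing with $\partial_\mu m_0$ and $\partial_pm_p|_{p_0}$ bounds the four Lagrange multipliers in the same way. The equation then controls the tangent part of $\Delta\xi$ in $L^2$. Its normal part is

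$$m_0\cdot\Delta\xi=-2\nabla m_0\cdot\nabla\xi-\Delta m_0\cdot\xi . \tag{4.9}$$

With (4.2) we conclude that

$$\|\xi\|_2\lesssim\|g\|_0 . \tag{4.10}$$

**The exact solution.** For $\xi\in\Xi$ set

$$\Psi=\frac{m_p+\xi}{|m_p+\xi|},\qquad \Phi=E(\Psi),\qquad \pi_*=d\,(p-p_0).$$

We work on the ball $|\pi_*|+\|\xi\|_2\le d^{3/2}$. By (4.3), $\Psi-e$ is a convergent power series in the norm $\|\cdot\|_2$. All its derivatives of fixed order with respect to $(p,\xi)$ are $\lesssim1$. The same holds for $\partial_\xi\Phi$ in $\|\cdot\|_0$, and for $\partial_\xi^2\Phi$ regarded as a form bounded in $\|\cdot\|_1$.

At $\xi=0$, the gradient $\partial_\xi\Phi$ and its $p$-derivatives are $\lesssim d^2$, by (4.5). Taylor's formula therefore gives, on the ball,

$$\|\partial_p\partial_\xi\Phi\|_0\lesssim d^{3/2},\qquad |\partial_p^2\Phi(p,\xi)-\partial_p^2\Phi(p,0)|\lesssim d^3 .$$

Since $|p-p_0|\le d^{1/2}$, the Hessian in the variables $(\pi_*,\xi)$ is

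$$D^2\Phi=\begin{pmatrix}\mathcal P''(p_*)+o(1)&0\\0&\mathcal H\end{pmatrix}+O(L^Cd^{1/2}). \tag{4.11}$$

At the center of the ball the gradient is $\lesssim d^2$. Restrict $\xi$ to axially symmetric fields. By (4.10) and (4.11), Newton's iteration with the fixed matrix $\mathrm{diag}(\mathcal P''(p_*),\mathcal H)$ is a contraction of the ball. There is thus a unique critical point, and it obeys $|\pi_*|+\|\xi\|_2\lesssim d^2$.

Consider $P_{m_0}D\Psi$ in the variables $(p,\xi)$. At $(p_0,0)$ it maps $\mathbb R^2\times\Xi$ isomorphically onto a subspace of tangent fields of codimension two. This subspace contains every axially symmetric tangent field, since such fields satisfy the two translational constraints automatically. The inverse is $\lesssim1$, and $P_{m_0}D\Psi$ varies by $\lesssim d^{1/2}$ on the ball. These properties therefore persist, both for all fields and within the symmetric class.

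At the critical point the field $P_\Psi\tilde A(\Psi-e)$ is axially symmetric and orthogonal to all symmetric tangent fields, so it vanishes. Hence $\Psi$ is a static solution. It is uniformly close to $m_0$ and has $Q=1$.

By (4.7) and (4.11), the second variation at $\Psi$ is coercive on a subspace of codimension two, with no symmetry restriction. It annihilates the two independent translation modes, which must therefore span a complement of that subspace. This is property (B).

There is no axially symmetric zero mode, so the implicit function theorem continues each solution smoothly in $a$. The chart $\Psi$ depends continuously on $a$, and the critical point lies well inside the ball. Uniqueness then identifies the continuation with the solution just constructed. Finally, $\|\Psi-m_0\|_1+\|\Psi-m_0\|\lesssim d$, and the integrals computed for $m_p$ give (4.1). This proves Theorem 1.

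## V. Linear estimates

We return to the original units and fix any stable branch. The applied field is assumed to satisfy

$$h(y,t)\in I,\qquad |\nabla h|\le\varepsilon,\qquad |\nabla^2h|+|\dot h|+|\nabla\dot h|\le\varepsilon^2, \tag{5.1}$$

with $\varepsilon$ small. An example is $h=H(\varepsilon y)$. The total variation of $h$ need not be small. Constants may depend on the branch and on $\lambda$, but not on $\varepsilon$, $h$ or time.

A *reference state* at time $t_0$ is a bubble $\bar m=e+\bar v$ obtained by rotating $m_s$ and translating it to a point $X$, where $s=h(X,t_0)$. The symbols $P$, $\Lambda$, $\mathcal L_s$, $\psi_a$ now refer to $\bar m$, and $\rho,\phi$ are measured from $X$. On tangent fields put

$$W=h(\cdot,t_0)-s,\qquad \mathcal L=\mathcal L_s+W,\qquad J=\lambda+\bar m\times,\qquad \mathcal G=-J^{-1}\mathcal L .$$

Let $\Pi$ be the orthogonal projection onto the complement of the $\psi_a$. Since $|W|\le\varepsilon\rho$, Eq. (3.2) and property (C) give

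$$\|W\bar v\|_{H^1}+\sum_a\|\mathcal L\psi_a\|\le C\varepsilon . \tag{5.2}$$

Although $W$ is not small far from the bubble, stability persists:

$$\langle\mathcal L\xi,\xi\rangle\ge c\|\xi\|_{H^1}^2\qquad\text{if }\xi=\Pi\xi . \tag{5.3}$$

To prove this, take a smooth partition $\chi_1^2+\chi_2^2=1$ on the scale $\varrho=\varepsilon^{-1/2}$, with $\chi_1=1$ for $\rho<\varrho$ and $\chi_1=0$ for $\rho>2\varrho$. Writing $\chi_1$ and $1-\chi_2$ as Fourier integrals and using (2.3) gives $\|[N,\chi_j]\|\le C/\varrho$. Thus

$$\langle\mathcal L\xi,\xi\rangle=\sum_j\langle\mathcal L\chi_j\xi,\chi_j\xi\rangle+O(\varrho^{-1})\|\xi\|^2 .$$

In the inner term $W=O(\varepsilon^{1/2})$ and $\langle\chi_1\xi,\psi_a\rangle=O(\varrho^{-1})\|\xi\|$, so (B) applies with a small error. In the outer term $N\ge0$, while $\Lambda$ and $|\xi_3|/|\xi|\le|\bar v|$ are $o(1)$. That term is therefore at least

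$$\|\nabla(\chi_2\xi)\|^2+(\kappa+\min I-1-o(1))\|\chi_2\xi\|^2 .$$

Adding the two terms proves (5.3). Elliptic regularity, with the normal component treated as in (4.9), then gives

$$\|\Pi\xi\|_{H^2}\le C(\|\mathcal L\xi\|+\varepsilon\|\xi\|). \tag{5.4}$$

For the evolution we use Lions' theorem [19]. If a bounded form on $\mathcal V\subset\mathcal H_0$ satisfies Gårding's inequality, the associated parabolic problem with data in $\mathcal H_0$ and source in $L^2\mathcal V'$ has a unique solution in $L^2\mathcal V\cap H^1\mathcal V'\cap C\mathcal H_0$, bounded by the data. We take for $\mathcal H_0$ and $\mathcal V$ the tangent fields in $L^2$ and $H^1$. Since $J^{-1}=(\lambda-\bar m\times)/(1+\lambda^2)$,

$$\langle\nabla(J^{-1}\xi),\nabla\xi\rangle\ge\frac{\lambda}{1+\lambda^2}\|\nabla\xi\|^2-C\|\xi\|\|\nabla\xi\| ,$$

and the same holds for the transpose of $J^{-1}$. The theorem therefore defines the semigroup $e^{\tau\mathcal G}$ on $L^2$.

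Now let $\dot\xi=\mathcal G\xi+g$, and choose a constant so that $B=\mathcal L+\text{const}\ge1$. The field $B\xi$ solves an equation with principal part $-BJ^{-1}$, to which the theorem also applies. Elliptic regularity for $B$ gives, on any fixed interval $[0,\tau_0]$,

$$\|\xi\|_{\mathcal X}\le C\big(\|\xi(0)\|_{H^2}+\|g\|_{L^2H^1}\big),\qquad \mathcal X=CH^2\cap L^2H^3\cap H^1H^1 . \tag{5.5}$$

Next we show that, for $0\le\tau\le\tau_0$,

$$\|e^{\tau\mathcal G}\xi\|\le C_0e^{-c_0\tau}\|\xi\|+C_0\sum_a|\langle J\xi,\psi_a\rangle|+C\varepsilon\|\xi\|, \tag{5.6}$$

with $C_0$ and $c_0$ independent of $\tau_0$. By (5.2), $\tilde{\mathcal L}=\Pi\mathcal L\Pi$ differs from $\mathcal L$ by an operator of norm $O(\varepsilon)$. Duhamel's formula shows that this difference accounts for the last term.

The flow $J\dot\xi=-\tilde{\mathcal L}\xi$ conserves each $\langle J\xi,\psi_a\rangle$. By (5.3) it also satisfies

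$$\frac d{d\tau}\langle\tilde{\mathcal L}\xi,\xi\rangle=-\frac{2\lambda}{1+\lambda^2}\|\tilde{\mathcal L}\xi\|^2\le-c\langle\tilde{\mathcal L}\xi,\xi\rangle .$$

Lions' bound provides a time in $[0,1]$ at which $\|\xi\|_{H^1}\le C\|\xi(0)\|$. Hence $\|\Pi\xi(\tau)\|\le Ce^{-c_0\tau}\|\xi(0)\|$. The matrix $\langle J\psi_a,\psi_b\rangle$ is invertible by (3.3), so

$$\|\xi\|\le C\|\Pi\xi\|+C\sum_a|\langle J\xi,\psi_a\rangle| .$$

This proves (5.6). We now fix $\tau_0$ so that $C_0e^{-c_0\tau_0}\le\frac14$. By (5.2) we also have, in $L^2$ and for $\tau\le\tau_0$,

$$e^{\tau\mathcal G}\psi_\mu=\psi_\mu+O(\varepsilon). \tag{5.7}$$

## VI. Skew deflection

Define the in-plane velocity field $V(y,t)$ by Thiele's equation [1], with coefficients evaluated at the local bias:

$$\lambda D_sV-G\,e\times V=-M_s\nabla h,\qquad s=h(y,t). \tag{6.1}$$

Then $V=O(\varepsilon)$, and its first derivatives are $O(\varepsilon^2)$. Our main result is the following.

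**Theorem 2.** *For every stable branch and every $\lambda>0$ there are positive constants $\delta_0,c,C$ with the following property. Let $h$ satisfy (5.1), and suppose that $\eta_0=\|m(0)-\bar m\|_{H^2}+\varepsilon\le\delta_0$ for some reference state $\bar m$ at time zero. Then (2.1) has a unique global solution with $v\in CH^2\cap L^2_{\rm loc}H^3$. For all $t\ge0$, with $V=V(R(t),t)$,*

$$\|\dot m+V\cdot\nabla m\|+|\dot R-V|\le C(\eta_0e^{-ct}+\varepsilon^2). \tag{6.2}$$

*Moreover, there is a reference state $\bar m(t)$ centered at $R(t)$ such that*

$$\|m(t)-\bar m(t)\|_{H^2}\le C(\eta_0e^{-ct}+\varepsilon). \tag{6.3}$$

The proof follows the departure from rigid motion,

$$\zeta=\dot m+V(R,t)\cdot\nabla m .$$

We show that $\zeta$ obeys the linearized equation, is almost orthogonal to the zero modes, and controls the deformation of the bubble. The first two statements hold up to quadratic errors.

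**Evolution over one step.** Near a reference state at time $t_0$, write $m=\xi+\sqrt{1-|\xi|^2}\,\bar m$ with $\xi$ tangent. Equations (2.4) and (3.1) give the exact relation

$$T=-P_m\big[(A_s+W-\Lambda)(m-\bar m)+W\bar v\big]+\big(h(\cdot,t)-h(\cdot,t_0)\big)P_me . \tag{6.4}$$

For $|\xi|<1$ the projection $P$ is injective on vectors perpendicular to $m$. Thus (2.4) is equivalent to its projection, which reads

$$\dot\xi=\mathcal G\xi+b_0+\mathcal N,\qquad b_0=-J^{-1}PW\bar v . \tag{6.5}$$

For $0\le t-t_0\le\tau_0$, the last term of (6.4) is $O(\varepsilon^2)$ in $H^1$. Every other term in $\mathcal N$ is at least quadratic in $(\xi,W\bar v)$ and contains at most two derivatives of $\xi$. We use the fact that $H^2$ is an algebra, the bound $\|uu'\|_{H^1}\le C\|u\|_{H^2}\|u'\|_{H^1}$, and the bound $\|\nabla u\,\nabla u'\|\le C\|u\|_{H^2}\|u'\|_{H^2}$. These give

$$\|\mathcal N\|\le C(\|\xi\|_{H^2}+\varepsilon)^2,\qquad \|\mathcal N\|_{L^2H^1}\le C(\|\xi\|_{\mathcal X}+\varepsilon)^2 .$$

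Likewise, $\mathcal N:\mathcal X\to L^2H^1$ has Lipschitz constant $O(r_0+\varepsilon)$ on a ball of small radius $r_0$.

Put $\eta=\|\xi(t_0)\|_{H^2}+\varepsilon$. If $\eta$ is small, (5.2), (5.5) and the contraction principle give a unique solution on $[t_0,t_0+\tau_0]$, with

$$\|\xi\|_{\mathcal X}\le C\eta,\qquad \|\xi-\xi_{\rm lin}\|_{\mathcal X}\le C\eta^2 .$$

Here $\xi_{\rm lin}$ solves (6.5) without $\mathcal N$ and has the same initial value.

The derivative $\dot\xi_{\rm lin}$ evolves by $e^{\tau\mathcal G}$. At every time of the interval we also have, in $L^2$,

$$\dot m=\dot\xi+O(\eta^2)=\dot\xi_{\rm lin}+O(\eta^2).$$

Hence $\dot m(t_0+\tau)=e^{\tau\mathcal G}P\dot m(t_0)+O(\eta^2)$. By (3.6), $|R-X|\le C\eta$ throughout the interval, so

$$V(R,t)\cdot\nabla m=V(X,t_0)\cdot\nabla\bar m+O(\eta^2).$$

Combining these relations with (5.7) gives

$$\zeta(t_0+\tau)=e^{\tau\mathcal G}P\zeta(t_0)+O(\eta^2),\qquad 0\le\tau\le\tau_0 . \tag{6.6}$$

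**The zero modes.** At time $t_0$, Eqs. (2.4) and (6.4) give

$$JP\dot m=-\mathcal L\xi-PW\bar v+O(\eta^2). \tag{6.7}$$

Take the product with $\psi_a$. The first term on the right contributes $O(\varepsilon\eta)$, by (5.2). For a translation mode, $\bar v\cdot\psi_\mu=\partial_\mu(1-\bar m_3)$, and therefore

$$-\langle W\bar v,\psi_\mu\rangle=\int(1-\bar m_3)\,\partial_\mu h=M_s\partial_\mu h(X,t_0)+O(\varepsilon^2).$$

On the other hand, (3.3) and (6.1) give, with $V=V(X,t_0)$,

$$\langle J\,V\cdot\nabla\bar m,\psi_\mu\rangle=(\lambda D_sV-G\,e\times V)_\mu=-M_s\partial_\mu h(X,t_0).$$

The two leading terms cancel.

For the rotation mode, $\langle W\bar v,\psi_0\rangle=\int(1-\bar m_3)\partial_\phi W$. The part of $W$ linear in $y-X$ contributes nothing, by (3.3). The remainder is $O(\varepsilon^2)$, by (3.2). Also $\langle J\psi_\mu,\psi_0\rangle=0$. Thus, for all $a$,

$$\langle JP\zeta(t_0),\psi_a\rangle=O(\eta^2).$$

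Together with (5.6) and (6.6), this yields

$$\|\zeta(t_0+\tau)\|\le C_0e^{-c_0\tau}\|\zeta(t_0)\|+C\eta^2 . \tag{6.8}$$

**Control of the deformation.** Call a reference state *adapted* to $m$ if $X=R(m)$ and its rotation angle minimizes $\|m-\bar m\|$.

Suppose that $m$ is within $\eta'\geq\varepsilon$, in $H^2$, of a reference state at the same time or at most $\tau_0$ earlier. By (3.6) and (5.1), moving its center to $R(m)$ and updating $s$ costs $O(\eta')$. Optimizing the angle costs $O(\eta')$ in $L^2$. By interpolation with the uniform $H^4$ bound on $v_s$, it costs $O(\sqrt{\eta'})$ in $H^2$. The adapted state therefore has $\eta\le C\sqrt{\eta'}$.

For an adapted state, minimality gives $\langle\xi,\psi_0\rangle=0$, and (3.6) gives $\langle\bar m\times\xi,\psi_\mu\rangle=O(\eta^2)$. Since $G\ne0$, Eq. (3.3) implies

$$\|(1-\Pi)\xi\|\le C(\|\Pi\xi\|+\eta^2).$$

Equations (5.4) and (6.7) now give

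$$\|\xi\|_{H^2}\le C(\|\mathcal L\xi\|+\eta^2)\le C(\|\zeta\|+\varepsilon+\eta^2).$$

There is thus a fixed $\delta_1>0$ such that, for adapted states,

$$\eta\le\delta_1\quad\Longrightarrow\quad\eta\le C(\|\zeta\|+\varepsilon). \tag{6.9}$$

**Iteration.** Suppose that at time $t_0$ the adapted state has $\eta\le\delta_1$, and that $\|\zeta(t_0)\|+\varepsilon\le\delta_2$. By (6.9), $\eta\le C\delta_2$. For a sufficiently small fixed $\delta_2$, the solution continues to $t_0+\tau_0$. The adapted states then satisfy $\eta\le C\sqrt{\delta_2}\le\delta_1$ throughout the step. Equations (6.8) and (6.9) give

$$\|\zeta(t_0+\tau_0)\|\le\tfrac14\|\zeta(t_0)\|+C(\|\zeta(t_0)\|+\varepsilon)^2\le\tfrac12\|\zeta(t_0)\|+C\varepsilon^2 .$$

Initially $\|\zeta(0)\|\le C\eta_0$ by (6.7), and the adapted state has $\eta\le C\sqrt{\eta_0}$. For small $\delta_0$ the two suppositions therefore hold at $t_0=0$ and are reproduced at every step. Hence the solution is global, and

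$$\|\zeta(k\tau_0)\|\le2^{-k}C\eta_0+C\varepsilon^2 .$$

Equation (6.8) covers the intermediate times. The bound on $\dot R-V$ follows from (3.7), and (6.3) follows from (6.9). This proves Theorem 2.

**The golden rule.** Let the bubble start from a reference state, so that $\eta_0=\varepsilon$. Define its instantaneous radius by

$$2\pi d\,r^2=\int(1-m_3).$$

For the static fundamental bubble this is the radius used in Ref. [3]. By (6.3), $2\pi dr^2=M_s+O(\varepsilon)$, with $s=h(R,t)$.

Let $g=|\nabla h(R,t)|$, and let $\delta$ be the counterclockwise angle from $-\nabla h$ to $\dot R$. The solution of (6.1) has magnitude $M_sg/\sqrt{\lambda^2D_s^2+G^2}$. Its angle from $-\nabla h$ has sine $G/\sqrt{\lambda^2D_s^2+G^2}$ and positive cosine.

Fix $g_0>0$. By (6.2), there is a time $t_1$ independent of the small parameter $\varepsilon$ such that

$$\boxed{\ \frac{g r^2}{2|\dot R|}\sin\delta=Q+O(\varepsilon+e^{-ct}),\qquad \cot\delta=\frac{\lambda D_s}{4\pi dQ}+O(\varepsilon+e^{-ct})\ } \tag{6.10}$$

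at every $t\ge t_1$ for which $g\ge g_0\varepsilon$. This is (1.3). The first relation carries no correction in $\lambda$. For the bubbles of Theorem 1 it holds with no unproved hypothesis.

The transient term cannot be omitted. In the initial value (1.2), obtained in Ref. [3], the coefficient is $\beta=\int(1-m_3^2)/(2M_s)<1$. In contrast, $|\gamma|\le\frac12|\nabla_ym|^2$ implies $D_s\ge|G|$. For $Q=1$, therefore, $\cot\delta$ starts below $\lambda$ and settles at a value at least $\lambda$, up to $O(\varepsilon)$. The guiding center must turn toward the direction of decreasing field.

Nor does (6.10) describe a steady state. For a time-independent field, the local bias $s=h(R)$ obeys

$$\dot s=-\frac{\lambda D_sM_s}{\lambda^2D_s^2+G^2}\,g^2+O(\varepsilon^3+\varepsilon^2e^{-ct}).$$

By (3.4), the radius grows by a finite amount over a time of order $\varepsilon^{-2}$, as long as $g\ge g_0\varepsilon$. The golden rule holds with the current radius throughout this growth.

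Finally, the definition of the radius matters. For the bubbles of Theorem 1, Eq. (4.1) gives $D_s/4\pi d\to1$ and $r^2\simeq2(\ell d)^2|\ln d|$ as $d\to0$. The component $m_3$, however, vanishes at $\rho\simeq\ell d$. Inserting this naive radius into (1.1) would produce an error by the factor $2|\ln d|$.

## VII. Concluding remarks

The golden rule does not require a steady state. To first order in the gradient it follows from linear stability and dissipation, and it holds for all times once the internal modes have relaxed. The discrepancy (1.2) belongs to the transient. This agrees with the qualitative picture of Refs. [3, 5], and it confines the lasting deviations from (1.1) to higher orders in the gradient.

Several questions remain. Theorem 2 applies to any stable branch, but we have verified stability only for the family of Theorem 1. For $\kappa>1$ that family requires a bias directed along the bubble core. We have not proved property (B) for the thick-film bubble computed in Ref. [3], nor for any bubble with $Q\ne1$. In those cases (6.10) is conditional on (A)–(C). Our constants are also not uniform as $\lambda\to0$ or as the bias approaches a stability boundary. The long-time Hall motion without dissipation, and the passage through collapse or strip-out, lie outside the present argument.
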